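\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb}
\usepackage{hyperref}

\def\bC{\mathbb{C}}
\def\bP{\mathbb{P}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cI{\mathcal{I}}
\def\cK{\mathcal{K}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\cO{\mathcal{O}}
\def\cP{\mathcal{P}}
\def\cQ{\mathcal{Q}}
\def\cW{\mathcal{W}}
\def\bff{\mathbf{f}}

\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Pic}{Pic}
\newcommand{\Tev}{{\mathsf{Tev}}}
\newcommand{\vTev}{{\mathsf{vTev}}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{Geometric Tevelev degrees of hypersurfaces as Chern numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth hypersurface of degree $e\ge3$ and dimension $r$. Its geometric Tevelev degrees count the maps of degree $d$ from a fixed pointed curve to $X$ which take the marked points to prescribed general points. Lian computed them for $r>(e+1)(e-2)$ and $d$ above an explicit bound, using excess classes on a blowup and dimension estimates for stable maps. We give a shorter proof, in which the maps are the zeros of a section of one vector bundle on a projective bundle over the Jacobian. In genus $0$, the count reduces to B\'ezout's theorem. The proof applies to every smooth pointed curve, and needs only $r>(e-1)(e-2)$ and a weaker bound on $d$.
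\end{abstract}

\maketitle

\section{Introduction}

\subsection{Tevelev degrees}

We work over $\bC$. Let $X\subset\bP^{r+1}$ be a smooth hypersurface of degree $e\ge3$ and dimension $r\ge 3$, and fix integers $g,n\ge0$ and $d\ge1$ with $2g-2+n>0$. Write $\cM_{g,n}(X,d)$ for the moduli space of degree $d$ maps to $X$ from smooth $n$-pointed curves of genus $g$. Recording the domain and the values at the marked points gives a morphism
\[
\tau:\cM_{g,n}(X,d)\to\cM_{g,n}\times X^n .
\]
Its expected relative dimension is zero exactly when
\begin{equation}\label{dim}
rn=(r+2-e)d+r(1-g),
\end{equation}
which we assume from now on.

\begin{defn}\label{tev_def}
The \textbf{geometric Tevelev degree} $\Tev^X_{g,d,n}$ is the number of points in a general fiber of $\tau$. It is defined provided that each component of $\cM_{g,n}(X,d)$ dominating the target of $\tau$ is generically smooth of the expected dimension.
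\end{defn}

Using the virtual class of the space of stable maps instead, one obtains the \textbf{virtual Tevelev degree} $\vTev^X_{g,d,n}$. It appears in this introduction only.

\subsection{Calculations of virtual Tevelev degrees}

Buch-Pandharipande derived the following formula from the quantum cohomology of $X$.

\begin{thm}\cite[Theorem 1.5]{bp}\label{bp_thm}
If $r\ge 2e-3$, then
\[
\vTev^X_{g,d,n}=((e-1)!)^n\cdot(r+2-e)^g\cdot e^{(d-n)e-g+1}.
\]
\end{thm}

Marian-Sinha \cite{ms} gave a short calculation of the analogous virtual count on a Quot scheme. As they point out, the answer is different: it is larger by a factor of $(e^e/e!)^n$.

\subsection{Calculations of geometric Tevelev degrees}

By studying the boundary of the space of stable maps, Lian-Pandharipande \cite[Theorem 11]{lp} proved that the virtual and geometric degrees agree when $r>(e+1)(e-2)$ and $d$ is large. Beheshti-Lehmann-Lian-Riedl-Starr-Tanimoto \cite{bllrst} later proved this for $r\ge3e-4$, and for general $X$ with $e\le r-1$. Together with Theorem \ref{bp_thm}, these results evaluate the geometric degrees. Lian found a proof that bypasses Theorem \ref{bp_thm}, and made the bound on $d$ explicit.

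\begin{thm}\cite[Theorems 11 and 12]{lian}\label{lian_thm}
Let $r>(e+1)(e-2)$. If $g>0$, assume also that
\[
d>\frac{r((3g-2)(1+e)+1+g(r+2))}{r-(e+1)(e-2)}.
\]
Then $\Tev^X_{g,d,n}=((e-1)!)^n\cdot(r+2-e)^g\cdot e^{(d-n)e-g+1}$.
\end{thm}

The proof in \cite{lian} starts from a space of tuples of sections of line bundles, and blows up the loci where a marked point is a base-point. It then builds a chain of virtual proper transforms carrying excess classes. The point conditions are relaxed to incidence with auxiliary lines, which overcounts by $e^n$. Finally, degenerate solutions are turned into stable maps and excluded with the help of results of \cite{lp}.

\subsection{Geometric Tevelev degrees of hypersurfaces via B\'ezout's theorem}\label{outline}

We prove Theorem \ref{lian_thm} by imposing the point conditions \emph{first}. The locus where a given marked point is a base-point is then already a divisor, so there is nothing to blow up.

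Here is the argument for $g=0$. Write $X=Z(F)\subset\bP(V)$, and choose vectors $v_i\in V$ representing general points $x_1,\ldots,x_n\in X$. Consider the $V$-valued binary forms $f$ of degree $d$ whose value at each marked point $p_i$ is a multiple $\lambda_iv_i$ of $v_i$. By \eqref{dim}, they form a projective space of dimension $ed-n+1$, on which the $\lambda_i$ are linear forms. In a local coordinate $t$ at $p_i$, we have
\[
F(f)=F(\lambda_iv_i+tw(t)).
\]
The constant term is zero, and for $1\le k\le e-1$ the coefficient of $t^k$ is divisible by $\lambda_i^{e-k}$. Remove these factors. The condition $F(f)=0$ is thereby replaced by equations of degrees $1,2,\ldots,e-1$ for each marked point, together with $e(d-n)+1$ further equations of degree $e$. There are $ed-n+1$ equations in all, and the product of their degrees is
\[
((e-1)!)^n\cdot e^{(d-n)e+1}.
\]
It remains to see that the solutions are reduced and have no base-points. We do so by comparing upper and lower bounds for $h^0(u^*T_X)$, where $u$ is the map obtained from $f$ by removing its base-points. Stable maps are not needed.

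In higher genus, the equations become a section of a vector bundle, and the product of degrees becomes its top Chern class. We obtain the following result.

\begin{thm}\label{main_thm}
Let $X\subset\bP^{r+1}$ be a smooth hypersurface of degree $e\ge3$ and dimension $r\ge2e-3$. Assume \eqref{dim} and
\begin{equation}\label{bound}
\bigl(r-(e-1)(e-2)\bigr)\,d>r\bigl(rg+(e-1)(2g-1)\bigr).
\end{equation}
Let $(C,p_1,\ldots,p_n)$ be \emph{any} smooth pointed curve of genus $g$, and let $(x_1,\ldots,x_n)\in X^n$ be general. Then the scheme of degree $d$ maps $u:C\to X$ with $u(p_i)=x_i$ for all $i$ consists of
\[
((e-1)!)^n\cdot(r+2-e)^g\cdot e^{(d-n)e-g+1}
\]
reduced points. Moreover, $\Tev^X_{g,d,n}$ is defined and is equal to this number.
\end{thm}

Theorem \ref{main_thm} contains Theorem \ref{lian_thm}. Indeed, $r>(e+1)(e-2)$ implies $r\ge2e-3$ and
\[
r-(e-1)(e-2)>r-(e+1)(e-2)>0.
\]
If $g=0$, the right side of \eqref{bound} is negative, so \eqref{bound} holds for every $d$. If $g>0$, then \eqref{bound} follows from the bound in Theorem \ref{lian_thm}, because
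\[
rg+(e-1)(2g-1)<(3g-2)(1+e)+1+g(r+2).
\]

Several ideas below come from earlier work. Dividing the Taylor coefficients of $F(f)$, and reading the divided equations at a simple base-point as the existence of a line in $X$, is due to Lian \cite[\S2.2 and Proposition 17]{lian}, who does this on the blowup. Counting maps on a projective bundle over the Jacobian goes back to \cite{bdw} (see also \cite{fl}), and our last integral over the Jacobian is the one in \cite[\S2.4]{lian}. The division into two cases in Proposition \ref{no_drop} follows \cite{lp,lian}. Lemma \ref{vanishing} is a form of a vanishing result of \cite{lp}; the threshold of $g+1$ points appears in \cite{cl}. In genus $0$, Pan \cite{pan} had earlier described spaces of degree $n$ curves through $n$ general points, with fixed moduli, as complete intersections. The simplification here comes from the bundle of Definition \ref{bundle_def}, and from replacing the estimates on strata of stable maps by Lemma \ref{h0_bound} and inequality \eqref{lower}.

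\subsection{Further directions}

\begin{enumerate}
\item Theorem \ref{main_thm} applies for large $d$ whenever $r>(e-1)(e-2)$. This includes all smooth cubic fourfolds and quartic sevenfolds, which lie outside the ranges for arbitrary smooth $X$ quoted above. For $e\ge5$, the asymptotic range $r\ge3e-4$ of \cite{bllrst} is wider than ours, and we do not recover it.
\item The quadratic condition on $r$ comes only from Lemma \ref{h0_bound}, which is used in the second case of Proposition \ref{no_drop}. A better estimate in that case would extend the theorem with no change to the construction.
\item Without the division by powers of $\lambda_i$, each marked point would contribute $e^{e-1}$ in place of $(e-1)!$. This accounts for the factor $(e^e/e!)^n$ observed in \cite{ms}.
\end{enumerate}

\section{Proof of Theorem \ref{main_thm}}

\subsection{Preliminaries}\label{prelim}

We keep the hypotheses of Theorem \ref{main_thm}. Projective spaces and bundles parametrize lines. Write $\bP^{r+1}=\bP(V)$, $X=Z(F)$, $x_i=[v_i]$, and $D=p_1+\cdots+p_n$. For any $S$, the projection $C\times S\to S$ is denoted by $\pi$.

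By \eqref{dim}, we have $r(d-n+1)=(e-2)d+rg$ and $r(n-g)=(r+2-e)d-r(2g-1)$. Hence \eqref{bound} is equivalent to
\begin{equation}\label{bound2}
(e-1)(n-g)>r(d-n+1).
\end{equation}
We also have $d>rg$: this is clear for $g=0$ and follows from \eqref{bound} for $g>0$. Thus $r(d-n+1)>2rg$. Combining this with \eqref{bound2}, we get
\begin{equation}\label{positive}
d-n\ge2g\qquad\text{and}\qquad n>g.
\end{equation}

Besides basic sheaf cohomology, the proof uses only the following textbook facts.
\begin{enumerate}
\item[(a)] \cite[\S II.1]{kollar} The maps $u:C\to X$ of degree $m\ge0$ form a scheme $\Mor_m(C,X)$ of finite type. Its tangent space at $u$ is $H^0(u^*T_X)$, and the differential of $u\mapsto u(p)$ is evaluation of sections at $p$. If $H^1(u^*T_X)=0$, then $\cM_{g,n}(X,m)\to\cM_{g,n}$ is smooth at $u$, of relative dimension
\[
\chi(u^*T_X)=(r+2-e)m+r(1-g).
\]
\item[(b)] \cite[Proposition III.10.6]{hartshorne} Let $M\to Y$ be a morphism from a scheme of finite type to a smooth irreducible variety. Then the induced map of Zariski tangent spaces is surjective at every point of $M$ lying over a suitable dense open subset of $Y$.
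\item[(c)] \cite[\S I.5 and \S VIII.2]{acgh} Let $k\ge2g-1$, and let $\cP$ be the Poincar\'e bundle on $C\times\Pic^k(C)$ which is trivial along $\{p_1\}\times\Pic^k(C)$. Then $c(\pi_*\cP)=\exp(-\theta)$ in rational cohomology, where the theta class satisfies $\int\theta^g=g!$.
\item[(d)] \cite[\S\S3.1--3.2 and \S14.1]{fulton} For a projective bundle $\nu:\bP(\cW)\to J$ with $H=c_1(\cO(1))$, we have $\nu_*\sum_kH^k=c(\cW)^{-1}$. If a section of a rank $N$ vector bundle on a smooth projective $N$-fold has finitely many zeros, then the length of its zero scheme is the degree of the top Chern class.
\end{enumerate}

Finally, for $y\in X$, let $\Sigma_y\subset X$ be the union of $\{y\}$ and all lines in $X$ through $y$. Thus $[v]\in\Sigma_{[w]}$ if and only if $F$ vanishes on the span of $v$ and $w$. This is a closed condition on $X\times X$.

\subsection{Main setup}\label{setup}

Let $J=\Pic^d(C)$, let $\cP$ be as in (c), and let $\cP_i$ be its restriction to $\{p_i\}\times J$. By \eqref{positive}, the restriction $H^0(L)\to H^0(L|_D)$ is surjective for all $L\in J$. We may therefore define a vector bundle $\cW$ on $J$ by the exact sequence
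\begin{equation}\label{W}
0\to\cW\to V\otimes\pi_*\cP\to\bigoplus_{i=1}^n(V/\bC v_i)\otimes\cP_i\to0.
\end{equation}
Let $\nu:P=\bP(\cW)\to J$. A point of $P$ is a line bundle $L$ together with a non-zero $f\in V\otimes H^0(L)$, up to scaling, such that each $f(p_i)$ is a multiple of $v_i$. The variety $P$ is smooth, irreducible and projective, and \eqref{dim} gives
\[
\dim P=g+(r+2)(d-g+1)-(r+1)n-1=ed-n-g+1.
\]

On $C\times P$, we have the line bundle $\cL=\cP\otimes\cO_P(1)$ and the universal section $\bff$ of $V\otimes\cL$. Let $\cL_i$ be the restriction of $\cL$ to $\{p_i\}\times P$. Then $\bff$ restricts there to $\lambda_iv_i$ for a section $\lambda_i\in H^0(P,\cL_i)$. This section is not identically zero, again because $H^0(L)\to H^0(L|_D)$ is surjective.

\begin{defn}\label{bundle_def}
Let $\cI$ be the ideal sheaf of the subscheme $\bigsqcup_i\{p_i\}\times Z(\lambda_i)$ of $C\times P$. Define
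\[
\cK=\cI^{e-1}\cdot\cL^e(-D)\subset\cL^e\qquad\text{and}\qquad\cE=\pi_*\cK.
\]
\end{defn}

To describe $\cK$ near a point of $\{p_i\}\times P$, choose a local trivialization of $\cL$ and a local parameter $t$ on $C$ at $p_i$. Then $\lambda_i$ becomes a function $\lambda$ on an open subset of $P$, and $\cI=(\lambda,t)$. Hence
\[
\cK=(\lambda^{e-1}t,\ \lambda^{e-2}t^2,\ \ldots,\ t^e).
\]
We may write $\bff=\lambda v_i+tw$, where $w$ is a regular $V$-valued function. Since $F(v_i)=0$, expanding gives
\begin{equation}\label{taylor}
F(\bff)=F(\lambda v_i+tw)=\sum_{k=1}^e\lambda^{e-k}t^kF_k(w).
\end{equation}
Here $F_k$ is a form of degree $k$ on $V$ depending only on $F$ and $v_i$, and $F_e=F$. It follows that $F(\bff)$ is a global section of $\cK$. Let $\sigma\in H^0(P,\cE)$ be the corresponding section.

\begin{lem}\label{filtration}
The sheaf $\cE$ is locally free of rank $\dim P$. It has a filtration whose successive quotients are
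\begin{itemize}
\item the vector bundle $\pi_*(\cL^e(-eD))$, of rank $\rho=(d-n)e-g+1$, and
\item the line bundles $\cL_i^k$, for $1\le i\le n$ and $1\le k\le e-1$.
\end{itemize}
\end{lem}

\begin{proof}
The sheaf $\cK$ contains $\cL^e(-eD)$, and the quotient is supported on $D\times P$. By \eqref{positive}, we have $R^1\pi_*(\cL^e(-eD))=0$, and $\pi_*(\cL^e(-eD))$ is locally free of rank $\rho$. We obtain an exact sequence
\[
0\to\pi_*(\cL^e(-eD))\to\cE\to\bigoplus_{i=1}^n\cQ_i\to0,
\]
in which, locally,
\begin{equation}\label{basis}
\cQ_i=\cK/(t^e)=\bigoplus_{k=1}^{e-1}\cO_P\cdot\lambda^{e-k}t^k.
\end{equation}
This module is free, since $\lambda$ is not a zero-divisor. Filter $\cQ_i$ by order of vanishing in $t$. The $k$-th quotient is the image of the injection
\[
\lambda_i^{e-k}:\cL_i^k\to\cL_i^e\cong\cL^e(-kp_i)|_{\{p_i\}\times P},
\]
so it is isomorphic to $\cL_i^k$. The total rank is $\rho+(e-1)n=\dim P$.
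\end{proof}

Let $T\subset P$ be the zero scheme of $\sigma$.

\subsection{Transversality}\label{transversality}

We show that $T$ is the scheme of maps in Theorem \ref{main_thm}, and that it is finite and reduced. For a point $(L,f)$ of $P$, let $\Delta$ be the divisor of common zeros of the coordinates of $f$. Dividing $f$ by an equation of $\Delta$ gives a map $u:C\to\bP(V)$ of degree $d-\deg\Delta$.

\begin{prop}\label{points}
Suppose that $z=(L,f)$ lies in $T$. Then $u(C)\subset X$. If $p_i\notin\Delta$, then $u(p_i)=x_i$. If $p_i$ has multiplicity $1$ in $\Delta$, then $x_i\in\Sigma_{u(p_i)}$.
\end{prop}

\begin{proof}
The natural map $\cE|_z\to H^0(L^e)$ sends $\sigma(z)$ to $F(f)$. Thus $F(f)=0$, which is the first claim. The second holds by the definition of $P$.

For the third, we have $\lambda(z)=0$ and $u(p_i)=[w_0]$, where $w_0=w(p_i,z)\neq0$. For $1\le k\le e-1$, the coefficient of $t^k$ in \eqref{taylor} is $\lambda^{e-k}F_k(w|_{t=0})$ plus a multiple of $\lambda^{e-k+1}$. Therefore, in the basis \eqref{basis}, the image of $\sigma(z)$ in $\cQ_i|_z$ has coordinates $F_1(w_0),\ldots,F_{e-1}(w_0)$, and these must vanish. So does $F_e(w_0)=F(w_0)$, because $u(p_i)\in X$. Hence $F$ vanishes on the span of $v_i$ and $w_0$.
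\end{proof}

To show that $\Delta=0$, we need three elementary lemmas.

\begin{lem}\label{vanishing}
Fix $m\ge0$ and $A\subset\{1,\ldots,n\}$ with $|A|>g$. If the $x_i$ are general, then $H^1(u^*T_X)=0$ for every $u\in\Mor_m(C,X)$ such that $u(p_i)=x_i$ for all $i\in A$.
\end{lem}

\begin{proof}
Put $E=u^*T_X$. By (a) and (b), the map $H^0(E)\to\bigoplus_{i\in A}E|_{p_i}$ is surjective. If $H^1(E)\neq0$, then Serre duality gives a non-zero map $E\to\omega_C$. Its image $N$ is a line bundle. Since $N$ is a quotient of $E$, the map $H^0(N)\to\bigoplus_{i\in A}N|_{p_i}$ is surjective too. Then $|A|\le h^0(N)\le h^0(\omega_C)=g$, a contradiction.
\end{proof}

\begin{lem}\label{h0_bound}
Every $u\in\Mor_m(C,X)$ satisfies $h^0(u^*T_X)\le r(m+1)$.
\end{lem}

\begin{proof}
Let $G\subset u^*T_X$ be the subsheaf generated by global sections, and let $s$ be its rank. Choosing $s$ generically independent sections gives an injection $\cO_C^{\oplus s}\to G$ whose cokernel has length $\deg G$. Thus $h^0(u^*T_X)=h^0(G)\le s+\deg G$, and it suffices to prove that $\deg G\le rm$.

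If $s=r$, then $\deg G\le\deg u^*T_X=(r+2-e)m\le rm$. If $s<r$, consider the Euler sequence
\[
0\to\cO_C\to V\otimes u^*\cO(1)\to u^*T_{\bP(V)}\to0.
\]
The preimage of $G$ in the middle term has rank $s+1$ and degree $\deg G$. A suitable coordinate projection embeds it in $u^*\cO(1)^{\oplus(s+1)}$, so $\deg G\le(s+1)m\le rm$.
\end{proof}

\begin{lem}\label{lines}
There is a dense open subset $U\subset X$ such that $\dim(\Sigma_y\cap U)\le r+1-e$ for \emph{every} $y\in X$.
\end{lem}

\begin{proof}
This is the usual argument that lines through a general point are free. Let $U$ be given by (b) for the map $\Mor_1(\bP^1,X)\to X$, $\ell\mapsto\ell(\infty)$. If $\ell(\infty)\in U$, then $\ell^*T_X$ is generated by global sections at $\infty$, so it is a sum of line bundles of non-negative degree. Its sections vanishing at $0$ then form a space of dimension $\deg\ell^*T_X=r+2-e$.

Hence the scheme of those $\ell$ with $\ell(0)=y$ and $\ell(\infty)\in U$ has dimension at most $r+2-e$. Evaluation at $\infty$ maps it onto $(\Sigma_y\cap U)\setminus\{y\}$. The fibers have positive dimension, because we may rescale the coordinate on $\bP^1$.
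\end{proof}

\begin{prop}\label{no_drop}
If the $x_i$ are general, then $\Delta=0$ at every point of $T$.
\end{prop}

\begin{proof}
Given a point of $T$, let $A$ and $B$ be the sets of indices $i$ for which $p_i$ has multiplicity $0$ and $1$ in $\Delta$, respectively. Put $a=|A|$, $b=|B|$, $c=n-a-b$, and $m=\deg u$. Then $d-m\ge b+2c$, and Proposition \ref{points} gives
\begin{equation}\label{incidence}
x_i=u(p_i)\quad\text{for }i\in A,\qquad x_i\in\Sigma_{u(p_i)}\quad\text{for }i\in B.
\end{equation}
There are finitely many possible triples $(m,A,B)$, so we may take the $x_i$ to be general with respect to all of them. We claim that \eqref{incidence} then forces
\begin{equation}\label{lower}
h^0(u^*T_X)\ge ra+(e-1)b.
\end{equation}
Indeed, the maps violating \eqref{lower} form an open subscheme of $\Mor_m(C,X)$, which has dimension less than $ra+(e-1)b$ by (a). For each such map, Lemma \ref{lines} shows that the tuples in $U^n$ satisfying \eqref{incidence} form a set of dimension at most $(r+1-e)b+rc$. As the map varies, these tuples sweep out a constructible set of dimension less than $r(a+b+c)=\dim X^n$. A general tuple lies in $U^n$ and outside this set, which proves the claim.

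Suppose first that $a>g$. By Lemma \ref{vanishing} and \eqref{dim},
\[
h^0(u^*T_X)=\chi(u^*T_X)=rn-(r+2-e)(d-m).
\]
Substituting in \eqref{lower}, we find
\[
(r+2-e)(b+2c)\le(r+2-e)(d-m)\le(r+1-e)b+rc.
\]
Since $r\ge2e-3$, we have $2(r+2-e)>r$. It follows that $b=c=0$, and then that $m=d$. Thus $\Delta=0$.

Suppose instead that $a\le g$. By \eqref{lower} and Lemma \ref{h0_bound},
\[
ra+(e-1)b\le r(d-b-2c+1),
\]
or equivalently $(e-1)b+rc\le r(d-n+1)$. The left side is at least $(e-1)(b+c)\ge(e-1)(n-g)$. This contradicts \eqref{bound2}.
\end{proof}

\begin{cor}\label{reduced}
If the $x_i$ are general, then $T$ is isomorphic to the fiber of
\[
\ev:\Mor_d(C,X)\to X^n,\qquad u\mapsto(u(p_1),\ldots,u(p_n)),
\]
over $(x_1,\ldots,x_n)$. It is finite and reduced, and $H^1(u^*T_X)=0$ at each of its points.
\end{cor}

\begin{proof}
By Proposition \ref{no_drop}, $T$ lies in the open subset $P^\circ\subset P$ where $\Delta=0$. By the universal property of $\bP(V)$, this open subset is the scheme of degree $d$ maps $C\to\bP(V)$ sending each $p_i$ to $x_i$. No $\lambda_i$ vanishes on $P^\circ$, so there $\cE=\pi_*(\cL^e(-D))$, whose formation commutes with base change by \eqref{positive}. Thus a morphism $S\to P^\circ$ factors through $T$ exactly when $F(\bff)$ pulls back to zero on $C\times S$. This identifies $T$ with the fiber of $\ev$.

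Let $u$ be a point of this fiber. As $n>g$, Lemma \ref{vanishing} gives $H^1(u^*T_X)=0$, so $h^0(u^*T_X)=rn$ by \eqref{dim}. The differential of $\ev$ at $u$ is surjective by (b), hence bijective. Therefore every tangent space of $T$ is zero.
\end{proof}

\subsection{Calculation}

\begin{prop}\label{degree}
We have $\displaystyle\int_Pc_{\mathrm{top}}(\cE)=((e-1)!)^n\cdot(r+2-e)^g\cdot e^{(d-n)e-g+1}$.
\end{prop}

\begin{proof}
Let $H=c_1(\cO_P(1))$. Each $\cP_i$ is algebraically equivalent to the trivial bundle $\cP_1$. Hence $c_1(\cL_i)=H$, and \eqref{W} and (c) give $c(\cW)^{-1}=\exp((r+2)\theta)$.

Next, $\pi_*(\cL^e(-eD))=\nu^*\cF\otimes\cO_P(e)$, where $\cF=\pi_*(\cP^e(-eD))$. The bundle $\cF$ is the pullback of the bundle in (c) under the map
\[
J\to\Pic^{e(d-n)}(C),\qquad L\mapsto L^e(-eD).
\]
Up to translation, this map is multiplication by $e$, which acts on $H^2$ by $e^2$. Thus $c(\cF)=\exp(-e^2\theta)$. Note that $\rho\ge g$ by \eqref{positive}. Lemma \ref{filtration} now gives
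\[
c_{\mathrm{top}}(\cE)=\Bigl(\prod_{k=1}^{e-1}kH\Bigr)^n\sum_{j=0}^g\frac{(-e^2\theta)^j}{j!}(eH)^{\rho-j}
=((e-1)!)^n\,e^\rho\sum_{j=0}^g\frac{(-e\theta)^j}{j!}H^{\dim P-j}.
\]
By (d), the last sum has degree
\[
\int_J\sum_{j=0}^g\frac{(-e\theta)^j}{j!}\cdot\frac{((r+2)\theta)^{g-j}}{(g-j)!}=(r+2-e)^g\int_J\frac{\theta^g}{g!}=(r+2-e)^g.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main_thm}]
The statement for a fixed pointed curve follows from Corollary \ref{reduced}, Proposition \ref{degree} and (d).

It remains to compare with Definition \ref{tev_def}. Since the pointed curve was arbitrary, the points of $\cM_{g,n}\times X^n$ at which the conclusions of Corollary \ref{reduced} hold form a Zariski dense set $\Omega$. The image of a dominating component of $\cM_{g,n}(X,d)$ contains a dense open set, so the component has a point $u$ over $\Omega$. There $H^1(u^*T_X)=0$, so by (a) the component is generically smooth of the expected dimension. Thus $\Tev^X_{g,d,n}$ is defined. The dense open set over which the fibers of $\tau$ have $\Tev^X_{g,d,n}$ points also meets $\Omega$, so $\Tev^X_{g,d,n}$ is the number in Proposition \ref{degree}.
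\end{proof}

\end{document}
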